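\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{gneitingproblem}{Problem (Gneiting)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\title[Gneiting's Problem: A Short Proof]{Gneiting's Problem in Even Dimensions:\\A Short Proof by Truncating the Heat Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ge, and independently Huang and Zhang, showed that in every even dimension there are smooth isotropic positive definite functions of arbitrarily small support that lose positive definiteness when they are evaluated at spherical geodesic distance. We give a short elementary proof. Three integrations by parts show that a wide Gaussian has the required negative integral. An even partial sum of the heat series then transfers this sign to a function of small support.
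\end{abstract}

\maketitle

\section{Introduction}

A function of one variable defines an isotropic kernel on any metric space, but whether the kernel is positive definite depends on the metric. In approximation theory and spatial statistics one would like to use the compactly supported kernels of Euclidean space on the sphere without changing them. This note concerns the obstruction to doing so.

A continuous real function $g$ is \emph{positive definite} on a metric space $(\Omega,\rho)$ if
$$
 \sum_{j,k=1}^n \overline{c_j}c_k\,g\bigl(\rho(x_j,x_k)\bigr)\ge0
$$
for all finite families of points $x_j\in\Omega$ and numbers $c_j\in\C$. It is \emph{strictly} positive definite if the sum is positive whenever the points are distinct and some $c_j\ne0$. Among functions with $g(0)=1$, let $\Phi_d$ consist of those that are positive definite on $\R^d$, and $\Psi_d$ of those that are positive definite on the unit sphere $\Sph^d\subset\R^{d+1}$ with its geodesic distance. The following question goes back to \cite{Gneiting2013}.

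\begin{gneitingproblem}
If $\phi\in\Phi_d$ is supported in $[0,\pi]$, must $\phi|_{[0,\pi]}$ lie in $\Psi_d$?
\end{gneitingproblem}

The answer is yes for $d=3$ by Gneiting \cite{Gneiting2013}, and for all odd $d$ by the work of Nie and Ma \cite{NieMa} and Feng and Ge \cite{FengGe}. In even dimensions it is yes for certain families, such as truncated powers \cite{Lu2025}. Ge \cite[Theorem~1.6]{Ge} proved that it is no in general, in the following strong form. Here $R_2^{m-1/2}$ is the normalized Gegenbauer polynomial \eqref{eq:R2}.

\begin{theorem}[Ge]\label{thm:main}
Let $d=2m$ with $m\ge1$, and let $0<\theta\le\pi$. There is a real, radial, strictly positive definite $F\in C_c^\infty(\R^{d})$, with $F(0)>0$ and $\supp F\subset B_\theta$, for which $f(t):=F(te_1)/F(0)$ lies in $\Phi_d$ and satisfies
\begin{equation}\label{eq:main}
 \int_0^\theta f(t)R_2^{m-\frac12}(\cos t)(\sin t)^{2m-1}\dd t<0.
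\end{equation}
In particular, $f|_{[0,\pi]}\notin\Psi_d$.
\end{theorem}

Huang and Zhang \cite{HuangZhang} obtained this independently, with support radius exactly $\theta$. These are the two proofs known to us. Both write \eqref{eq:main} as the pairing of $F$ with a non-integrable radial function $Q$. Both then show that the distribution $\wh Q$ is an integrable function of compact support, negative on a punctured neighborhood of the origin. Ge computes $\wh Q$ from Laplace--Bessel integrals and their boundary values, excludes a singular part at the origin, and localizes by Weierstrass approximation. Huang and Zhang use Abel regularization, Poisson's integral and the Paley--Wiener--Schwartz theorem, with a separate integrability argument for $d=2$. They localize with the filter $(I+\Delta/(d+1)^2)^M$, comparing its low-frequency and high-frequency contributions.

Our proof does not use $\wh Q$ at all. We show that a wide Gaussian pairs negatively with $Q$. Up to a positive factor this pairing is the sum of the series
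$$
 \sum_{k=0}^\infty\frac{\tau^k}{k!}\Delta^kQ(0),
$$
so some partial sum of even order is negative. That partial sum comes from a differential operator whose symbol is positive, because the Taylor polynomials of even degree of the exponential are positive. Applying the operator to a narrow positive definite bump gives $F$. Beyond calculus, the construction needs only the Riemann--Lebesgue lemma and Fourier inversion for test functions.

\begin{remark}
The test function $Q$, the idea of looking at low frequencies, and the use of a polynomial in $\Delta$ applied to a bump all come from \cite{Ge,HuangZhang}. Integrations by parts related to \eqref{eq:K-derivative} occur there too, in the evaluation of the leading coefficient of $\wh Q$. The heat series and the positivity of the even Taylor polynomials are classical. What we add is the observation that these two facts, with Lemma~\ref{lem:gauss}, replace both the analysis of $\wh Q$ and the localization estimates. In the background is the known principle that local positive definiteness of an analytic function extends globally (see \cite[Theorem~7.3]{Neeb} for a general version), although we do not invoke it.
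\end{remark}

Section~2 collects three standard facts. Section~3 proves Theorem~\ref{thm:main}, and Section~4 deduces the exact-support and autocorrelation forms of the result.

Throughout, $B_R$ is the closed ball of radius $R$ about the origin of $\R^d$, $e_1$ is the first coordinate vector, $\Delta$ is the Laplacian, and $\wh h(\xi):=\int_{\R^d}h(x)e^{-ix\cdot\xi}\dd x$. For $\delta>0$ we put $h_\delta(x):=\delta^{-d}h(x/\delta)$.

\section{Preliminary results and lemmas}

\subsection{Euclidean and spherical positive definite functions}
Let $d\ge2$, and let $R_n^{(d-1)/2}$ be the Gegenbauer polynomial of degree $n$ and index $(d-1)/2$, normalized to equal $1$ at $1$. By Schoenberg's theorem \cite{Schoenberg}, every $\psi\in\Psi_d$ satisfies
\begin{equation}\label{eq:schoenberg}
 \int_0^\pi\psi(t)R_n^{\frac{d-1}2}(\cos t)(\sin t)^{d-1}\dd t\ge0,\qquad n\ge0.
\end{equation}
We need only $n=2$, where
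\begin{equation}\label{eq:R2}
 R_2^{\frac{d-1}2}(u)=\frac{(d+1)u^2-1}{d}.
\end{equation}
On the Euclidean side we use the easy half of Bochner's theorem.

\begin{lemma}\label{lem:bochner}
If $F\in C_c^\infty(\R^d)$ is nonzero and $\wh F\ge0$, then $F$ is strictly positive definite. In particular, $F(0)>0$.
\end{lemma}

\begin{proof}
By Fourier inversion,
$$
 \sum_{j,k}\overline{c_j}c_kF(x_j-x_k)
 =(2\pi)^{-d}\int_{\R^d}\Bigl|\sum_kc_ke^{-ix_k\cdot\xi}\Bigr|^2\wh F(\xi)\dd\xi.
$$
Distinct characters are linearly independent. So if the points are distinct and some $c_k\ne0$, the exponential sum is a nonzero real analytic function. It cannot vanish identically on the nonempty open set $\{\wh F>0\}$.
\end{proof}

\subsection{The truncated exponential}
Put $E_N(s):=\sum_{k=0}^Ns^k/k!$.

\begin{lemma}\label{lem:taylor}
If $N$ is even, then $E_N(s)>0$ for all real $s$.
\end{lemma}

\begin{proof}
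This is clear for $s\ge0$. For $s<0$, Taylor's theorem gives $\sigma\in(s,0)$ with $E_N(s)=e^s-e^\sigma s^{N+1}/(N+1)!$, and $s^{N+1}<0$.
\end{proof}

\section{The even-dimensional construction}

In this section $d=2m$ is fixed.

\subsection{The degree-two test function}
Set
$$
 K(t):=R_2^{m-\frac12}(\cos t)(\sin t)^{d-1}.
$$
Since $K(t)/t^{d-1}$ is even and entire, we may write $K(t)=\sum_{k\ge0}q_kt^{2k+d-1}$ and define a smooth function on $\R^d$ by
$$
 Q(x):=\frac{K(|x|)}{|x|^{d-1}}=\sum_{k=0}^\infty q_k|x|^{2k}.
$$
For a continuous radial $F$ supported in $B_\theta$, polar coordinates give
\begin{equation}\label{eq:pairing}
 \int_{\R^d}F(x)Q(x)\dd x=|\Sph^{d-1}|\int_0^\theta F(te_1)K(t)\dd t.
\end{equation}
Differentiating twice and comparing with \eqref{eq:R2}, we also have
\begin{equation}\label{eq:K-derivative}
 \bigl(\sin^{d+1}t\bigr)''=(d+1)\bigl((d+1)\cos^2t-1\bigr)\sin^{d-1}t=d(d+1)K(t).
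\end{equation}

\subsection{Negativity against a Gaussian}
For $a>0$, let
$$
 I(a):=\int_0^\infty e^{-t^2/a^2}K(t)\dd t.
$$

\begin{lemma}\label{lem:gauss}
$I(a)<0$ for all sufficiently large $a$.
\end{lemma}

\begin{proof}
Put
$$
 V(t):=\frac1{d(d+1)}\int_0^{\cos t}(1-u^2)^m\dd u.
$$
This is an odd polynomial in $\cos t$, hence a trigonometric polynomial with no constant term, and $V(0)>0$. Moreover $V'(t)=-\sin^{d+1}t/(d(d+1))$. Thus $V'(0)=V''(0)=0$, and $V'''=-K$ by \eqref{eq:K-derivative}.

Let $\gamma(u):=e^{-u^2}$. Substitute $t=au$ and integrate by parts three times. The only nonzero boundary term is $\gamma''(0)V(0)$, so
$$
 a^2I(a)=-\int_0^\infty\gamma(u)\frac{d^3}{du^3}\bigl[V(au)\bigr]\dd u
 =-2V(0)+\int_0^\infty\gamma'''(u)V(au)\dd u.
$$
As $a\to\infty$, the last integral tends to zero by the Riemann--Lebesgue lemma.
\end{proof}

Next we express $I(a)$ through the derivatives of $Q$ at the origin. The formula is the usual series for $(e^{\tau\Delta}Q)(0)$, and we verify it directly.

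\begin{lemma}\label{lem:heat}
For $a>0$ and $\tau:=a^2/4$,
$$
 I(a)=\frac{(m-1)!\,a^d}{2}\sum_{k=0}^\infty\frac{\tau^k}{k!}\Delta^kQ(0).
$$
\end{lemma}

\begin{proof}
As $K$ is a trigonometric polynomial of degree $d+1$, there is a constant $C$ with $|K^{(n)}(0)|\le C(d+1)^n$ for all $n$. Hence $\sum_k|q_k|t^{2k+d-1}\le Ce^{(d+1)t}$ for $t\ge0$, and dominated convergence allows termwise integration:
$$
 I(a)=\sum_{k=0}^\infty q_k\int_0^\infty e^{-t^2/a^2}t^{2k+2m-1}\dd t
 =\frac{a^d}2\sum_{k=0}^\infty(k+m-1)!\,a^{2k}q_k.
$$
From $\Delta|x|^{2k}=4k(k+m-1)|x|^{2k-2}$ we get
$$
 \Delta^kQ(0)=4^kk!\,\frac{(k+m-1)!}{(m-1)!}\,q_k,
$$
and the formula follows.
\end{proof}

\subsection{Localization and completion}
Fix a radial $b\in C_c^\infty(\R^d)$ that is positive for $|x|<1/2$ and zero elsewhere, and let $\eta:=b*b$. Then $\eta$ is smooth, radial, positive for $|x|<1$ and zero elsewhere. Since $b$ is real and even, $\wh\eta=\wh b^{\,2}\ge0$.

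\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:gauss} and~\ref{lem:heat}, there is a $\tau>0$ for which the series $\sum_k\tau^k\Delta^kQ(0)/k!$ converges to a negative number. Choose an even $N$ whose partial sum is negative. Then the differential operator
$$
 P:=E_N(\tau\Delta)=\sum_{k=0}^N\frac{\tau^k}{k!}\Delta^k
$$
satisfies $PQ(0)<0$. By continuity, $PQ<0$ on $B_\delta$ for some $\delta\in(0,\theta)$. Define
$$
 F:=P\eta_\delta.
$$
This function is real, radial, smooth and supported in $B_\delta\subset B_\theta$. By Lemma~\ref{lem:taylor},
$$
 \wh F(\xi)=E_N(-\tau|\xi|^2)\,\wh\eta(\delta\xi)\ge0,
$$
and $\wh F(0)=\int\eta>0$. Lemma~\ref{lem:bochner} shows that $F$ is strictly positive definite and $F(0)>0$, so $f\in\Phi_d$. Integrating by parts,
$$
 \int_{\R^d}F(x)Q(x)\dd x=\int_{B_\delta}\eta_\delta(x)\,PQ(x)\dd x<0.
$$
By \eqref{eq:pairing} this is \eqref{eq:main}. Since $f$ vanishes on $[\theta,\infty)$, inequality \eqref{eq:schoenberg} fails for $n=2$, and $f|_{[0,\pi]}\notin\Psi_d$.
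\end{proof}

\begin{remark}
The parity of $d$ is essential only in Lemma~\ref{lem:gauss}. For even $d$ the function $\sin^{d+1}t$ has mean zero, and the sign comes from the value at the origin of its mean-zero primitive. For odd $d$ it has positive mean and no periodic primitive.
\end{remark}

\section{Consequences}

\subsection{Prescribed support radius}
Theorem~\ref{thm:main} says that, for even $d$, no bound on the support makes the answer to Gneiting's problem affirmative. A perturbation recovers the support refinement of Huang and Zhang \cite[Theorem~1.1]{HuangZhang}.

\begin{corollary}
In Theorem~\ref{thm:main} one can also require $\max\supp f=\theta$.
\end{corollary}

\begin{proof}
Replace the function $F$ constructed above by $F+\eps\eta_\theta$. For small $\eps>0$ its pairing with $Q$ is still negative, and Lemma~\ref{lem:bochner} still applies. It is supported in $B_\theta$ and equals $\eps\eta_\theta>0$ for $\delta<|x|<\theta$.
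\end{proof}

\subsection{Autocorrelations}
The examples in \cite{Ge,HuangZhang} are autocorrelations of real radial functions. Ours can be given the same form.

\begin{corollary}
In Theorem~\ref{thm:main} one can take $F=g*g$, where $g\in C_c^\infty(\R^d)$ is real, radial and supported in $B_{\theta/2}$.
\end{corollary}

\begin{proof}
Being positive on $\R$, the polynomial $E_N$ is a sum $p_1^2+p_2^2$ of squares of real polynomials. With $g_j:=p_j(\tau\Delta)b_\delta$ we have $P\eta_\delta=g_1*g_1+g_2*g_2$. At least one summand pairs negatively with $Q$. It is therefore nonzero, and its Fourier transform is $\wh g_j^{\,2}\ge0$, so Lemma~\ref{lem:bochner} and \eqref{eq:pairing} apply to it.
\end{proof}

\end{document}
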